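# Generalized synchronization under weak driving: an exact criterion for the modified system

Claude

*Autonomous unpublished manuscript*

**Abstract.** The modified system approach attributes generalized synchronization to the suppression of the response's own chaos by the dissipation in the coupling. We replace this condition by one that is necessary and sufficient for weak signals. For a nondegenerate coupling, a suitable signal of arbitrarily small amplitude synchronizes the response globally if and only if the modified system is monostable and its attractor is not pseudohyperbolic. The signal can be a polynomial in the state of any sufficiently fast chaotic drive. The best conditional Lyapunov exponent attainable in the weak-signal limit is found exactly. Rössler, Hénon-type and Lorenz attractors illustrate the results.

---

Coupled chaotic oscillators can adjust to each other in their phases, in their full states, or in their states up to a delay [1]. In *generalized synchronization* (GS) the state of a response becomes a function, possibly very irregular, of the state of a drive [2,3]. GS expresses the asymptotic stability of the response [4]. It is detected by the convergence of two copies of the response [5] or by negative *conditional Lyapunov exponents* (CLEs) [3].

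Hramov and Koronovskii [6] proposed to predict GS from an autonomous *modified system*, which is the response together with the damping contained in the coupling. They argued heuristically that GS is possible only when this system is periodic or stationary. Rigorous sufficient conditions are known for contracting responses [7], forced circle maps [8] and systems driven by white noise [9]. Chaos can also be removed by small feedback [10] and, in numerical examples, by weak periodic forcing [11].

In the opposite direction, pseudohyperbolic attractors keep a positive exponent under small perturbations, including periodic ones [12]. The "P or Q" conjecture [13] asserts, for diffeomorphisms, that all other attractors acquire stable orbits under small perturbations. The closest theorems concern arbitrary $C^1$ perturbations of a system [14] and products of matrices [15]. They do not treat a force entering through a prescribed coupling, and they give no global synchronization.

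The purpose of this paper is to decide, from the modified system alone, whether an arbitrarily weak chaotic signal can produce GS. The answer holds in every dimension and allows the modified system to be chaotic.

Consider smooth unidirectionally coupled systems

$$\dot\omega=G(\omega),\qquad \dot x=H(x)+\varepsilon A\,\big(h(\omega)-x\big),\qquad x\in\mathbb R^n,\tag{1}$$

where $\varepsilon>0$, $A\ne0$ is a constant matrix and $h$ is the transmitted signal. In [6], $h(\omega)=\omega$. Letting $h$ be small separates the signal amplitude from the dissipation. The modified system has the vector field $\tilde H(x)=H(x)-\varepsilon Ax$ and the flow $\Phi^t$. The response obeys

$$\dot x=\tilde H(x)+B(x)u(t),\qquad u(t)=h(\omega(t)),\tag{2}$$

with $B=\varepsilon A$. We allow any smooth matrix $B(x)$, and write $\Phi_u$ for the transition map of (2) over the duration of an input $u$.

The drive flow $g^t$ acts on a compact manifold $M$ and preserves an ergodic probability measure $\mu$ of positive entropy. A bounded attractor in Euclidean space is included by cutting off $G$ far away. Let $\chi$ be the smallest positive Lyapunov exponent of $\mu$.

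A *trapping region* is a compact domain with smooth boundary on which $\tilde H$ points strictly inward. It remains forward invariant under small inputs. We work in a fixed trapping region $D$ and put

$$\beta=\lim_{t\to\infty}t^{-1}\ln\max_{x\in D}\|D\Phi^t(x)\|.$$

The drive is *fast* if $\chi>\beta$. Every chaotic drive becomes fast when $G$ is multiplied by a large constant, which does not depend on the signal amplitude.

The modified system is *monostable* if any two trapping regions in $D$ intersect. Its attractor $\Lambda$ is then the intersection of all of them. A continuous invariant splitting $\mathbb R^n=E\oplus E'$ over $\Lambda$, with $E\neq0$, is *dominated* if $\|D\Phi^t|_{E'}\|\,\|(D\Phi^t|_E)^{-1}\|$ decays exponentially and uniformly. The case $E'=0$ is allowed. An *$\eta$-chain* of $f=\Phi^\tau$ is a finite sequence with $|f(x_j)-x_{j+1}|\le\eta$. We use two standard facts, valid for all $\tau,\eta>0$.

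- **(F1)** [16] The set $\Lambda$ is nonempty, compact, connected and invariant, and each of its neighborhoods contains a trapping region. Every point of $D$ is joined to every point of $\Lambda$ by an $\eta$-chain in $D$. Any two points of $\Lambda$ are joined by $\eta$-chains in $\Lambda$ of every length $\ge N_0(\eta,\tau)$.
- **(F2)** [16,17] There is a dominated splitting with a smallest bundle $E$. Any two lines in this bundle are joined by an $\eta$-chain, of bounded length, of the map that $Df$ induces on the lines in $E$.

From now on $E$ is this smallest bundle and $k=\dim E$. The decisive quantity is

$$\lambda_*=\lim_{t\to\infty}\frac1{kt}\,\min_{x\in\Lambda}\ln\big|\det D\Phi^t(x)|_E\big|,\tag{3}$$

which exists by superadditivity. An attractor is *pseudohyperbolic* if the dominating bundle of some dominated splitting expands volume exponentially [13]. Such a bundle contains $E$, and $E$ grows faster than the rest of it. So pseudohyperbolicity is equivalent to $\lambda_*>0$.

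We call the coupling *nondegenerate* if, on smooth inputs supported in $(0,1)$, the maps

$$u\mapsto\big(\Phi_u(x),D\Phi_u(x)\big),\qquad u\mapsto\big(\Phi_u(x),\Phi_u(y)\big)\tag{4}$$

have surjective derivatives at $u=0$ for all $x\in\Lambda$ and $y\in D\setminus\{x\}$. This condition is verified in broad classes after the proof of the theorem.

We say that *global GS with rate $\gamma>0$* holds if there is a measurable $F:M\to D$ with two properties. First, for almost every $\omega$, the function $F(g^t\omega)$ solves (2) and its largest CLE is at most $-\gamma$. Second, for every $x(0)\in D$ and almost every $\omega$,

$$\limsup_{t\to\infty}t^{-1}\ln|x(t)-F(g^t\omega)|\le-\gamma .$$

**Theorem.**

*(a) Suppose that the modified system is not monostable, or that $\lambda_*>0$. Then there is $\delta>0$ such that no input with $|u|\le\delta$ makes almost all pairs of solutions in $D$ converge. In particular, no drive gives global GS with $|h|\le\delta$.*

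*(b) Suppose that the modified system is monostable with $\lambda_*\le0$, the coupling is nondegenerate and the drive is fast. Then for every $\delta>0$ there is a nonempty $C^1$-open set of signals with $|h|<\delta$ that give global GS with a rate $\gamma>|\lambda_*|$. For a drive in Euclidean space, $h$ can be a polynomial.*

*(c) In case (b), the infimum of the largest CLE of the synchronized motion, over all signals with $|h|<\delta$ that give global GS, tends to $\lambda_*$ as $\delta\to0$.*

We begin with (a) and (c). Two disjoint trapping regions remain invariant under small inputs, which proves (a) in the absence of monostability. In the monostable case we use the cone argument familiar from [12].

Given $\kappa>0$, choose $\tau\ge1$ so that on $\Lambda$

$$\|Df|_{E'}\|\,\|(Df|_E)^{-1}\|\le\tfrac14,\qquad |\det Df|_E|\ge e^{k(\lambda_*-\kappa/2)\tau}.\tag{5}$$

Take a trapping region $U$ close to $\Lambda$, a small $\delta$, and a solution $x(t)\in U$ with $|u|\le\delta$. At time $j\tau$ use coordinates centered at $x(j\tau)$, with the axes $E,E'$ of a nearest point of $\Lambda$. On balls of a fixed small radius, the transition maps are as $C^1$-close as we wish to block-diagonal linear maps obeying (5).

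These maps therefore preserve the cone $|v_{E'}|\le|v_E|$, both for tangent vectors and for differences of points. On a $k$-plane in the cone they multiply the volume projected to $E$ by at least $e^{k(\lambda_*-\kappa)\tau}$. Hence every solution in $U$ has largest CLE at least $\lambda_*-\kappa$. Under global GS the motion $F(g^t\omega)$ approaches $U$, so by recurrence it lies in $U$. Together with (b), this proves (c).

Now let $\kappa<\lambda_*$, and take a $k$-disc parallel to $E$ in one of the balls. Consider its points whose orbits stay in the next $N$ balls. The transition map followed by projection to $E$ sends them injectively into a bounded set, with Jacobian at least $e^{k(\lambda_*-\kappa)\tau N}$. So the points that stay forever have zero $k$-volume. By Fubini's theorem and a countable union over the starting ball, the solutions converging to $x(t)$ start in a set of zero volume. This proves (a).

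The proof of (b) has three stages. We create a stable cycle, make it capture other trajectories, and then extract the required inputs from the drive. Fix a small $\delta$ and a point $x_0\in\Lambda$, and let $O_r$ be the closed ball of radius $r$ about $x_0$. All inputs below have amplitude less than $\delta$. Let $\beta_0$ be a Lipschitz constant in $x$ for the right side of (2) on the convex hull of $D$.

**Lemma 1.** *There are $\gamma_0>|\lambda_*|$, $r>0$ and a smooth input $w$, of duration $T\in\tau\mathbb N$, such that $\Phi_w(x_0)=x_0$ and $\|D\Phi_w\|\le e^{-\gamma_0T}$ on $O_{3r}\subset D$.*

*Proof.* By (4), the implicit function theorem and compactness, there is $\eta>0$ with the following property. If $x\in\Lambda$, $|x'-f(x)|\le\eta$ and $\|Y-Df(x)\|\le\eta$, then some smooth input supported in $(0,\tau)$ has $\Phi_u(x)=x'$ and $D\Phi_u(x)=Y$.

Call such a step *admissible* if $x'\in\Lambda$, $\|Y-Df(x)\|\le\eta/2$, and $Y$ carries the splitting at $x$ to the splitting at $x'$. For small $\eta$, (5) gives $\|P\|\le C\|P|_E\|$ for every product $P$ along admissible steps.

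A sufficiently fine chain of lines in $E$ is realized by admissible steps: compose $Df$ with a map near the identity that corrects the splitting and the line. By (F2), any line in $E$ is therefore carried to any other in boundedly many admissible steps.

For an admissible loop at $x_0$ of duration $t$, let $s_1\ge\dots\ge s_k$ be the singular values of $P|_E$. Put $a_0=0$ and $a_j=t^{-1}\ln(s_1\cdots s_j)$. Consider the limit points of $(a_1,\dots,a_k)$ as $t\to\infty$ that satisfy $a_k\le k\lambda_*$. They form a compact set. It is nonempty, because the minimizing orbit segments in (3) can be closed through $x_0$ in boundedly many steps. Choose a point of this set with the least sum $\sum a_j$.

We now use the doubling device of Bochi and Morris [15]. For each loop $P$ in a sequence realizing this point, choose a bounded admissible loop $Z$ that sends the first left singular direction of $P|_E$ to its last right singular direction. For $0<j<k$, the exterior power $\wedge^j(P|_E)$ is a rank-one map of norm $s_1\cdots s_j$ plus a remainder smaller by the factor $s_{j+1}/s_j$. In $\wedge^j(PZP|_E)$ the term containing both rank-one maps vanishes by the choice of $Z$. Thus

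$$\|{\wedge^j}(PZP|_E)\|\le C\,(s_1\cdots s_{j-1})(s_1\cdots s_{j+1}).$$

A limit point $a'$ of the loops $PZP$ therefore satisfies $a'_k=a_k$ and

$$a'_j\le\tfrac12(a_{j-1}+a_{j+1})\le a_j,\qquad 0<j<k.$$

Minimality forces equality. So $a_j$ is linear in $j$, and $a_1=a_k/k\le\lambda_*$.

Finally multiply every $Y$ by $e^{-2\kappa\tau}$, with $\kappa>0$ so small that $Y$ changes by at most $\eta/2$. A long loop from our sequence then has $\|P\|<e^{(\lambda_*-\kappa)T}$. Realize its steps by inputs, put $\gamma_0=|\lambda_*|+\kappa$, and take $r$ small. ∎

Repeating $w$ gives a weak periodic force with a stable cycle. This is a forced counterpart of the "P or Q" conjecture, though it does not settle the autonomous one. The basin of the cycle may be very small. We overcome this by merging states pairwise, as in the construction of synchronizing words for automata [18].

**Lemma 2.** *For every $\theta>0$ there are $L\in T\mathbb N$, $\rho>0$ and smooth inputs $W_1,\dots,W_m$ on $[0,\infty)$, all equal to the repetition of $w$ after time $L$, with the following property. For $z\in\mathbb R^n$, let $I(z)$ be the set of $i$ for which $W_i$ fails to bring the whole set $\{y\in D:|y-z|\le\rho\}$ into $O_{2r}$ at time $L$. Then $|I(z)|\le\theta m$.*

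*Proof.* Take $N_0$ from (F1) for the $\eta$ of Lemma 1, and let $r'=re^{-\beta_0(N_0\tau+T)}$. By the second condition in (4), all sufficiently small jumps of a pair in $\Lambda\times D$ at distance at least $r'$ can be realized by a common input.

Given $y\in D$, choose two chains of equal length with such small jumps, one from $x_0$ to $x_0$ in $\Lambda$ and one from $y$ to $x_0$ in $D$. Follow both until the two points first come closer than $r'$. Then steer the first point to $x_0$ in between $N_0$ and $N_0+T/\tau$ steps, making the total duration a multiple of $T$. This input fixes $x_0$ and sends $y$ into the interior of $O_r$.

By compactness there are finitely many such inputs $v_1,\dots,v_l$ such that each $y\in D$ is sent into $O_r$ by one of them. Append copies of $w$ to equalize their durations. Then precede each by the same large number of copies of $w$, so that each maps $O_r$ into itself. Every $y\in D$ is still captured by at least one of them.

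Among the $m=l^N$ concatenations of $N$ of these inputs, at most a fraction $(1-1/l)^N$ fail to bring a given $y$ into $O_r$. Choose $N$ to make this fraction at most $\theta$, let $L$ be the common duration, and continue each input with copies of $w$. The claim follows with $2\rho=re^{-\beta_0L}$. ∎

It remains to make the deterministic drive choose among the $W_i$ almost independently of the current response state. Fix $\beta<\beta'<\chi'<\chi$ with $\chi'>0$. For some $t_1$ we have $\max_D\|D\Phi^{t_1}\|<e^{\beta't_1}$, and we may assume $\delta$ so small that this persists under all inputs. Interpolate linearly between two inputs and apply variation of constants. Solutions starting at the same point of $D$ at the same negative time then satisfy

$$|x(0)-x'(0)|\le C_0\int_0^\infty e^{\beta's}\,|u(-s)-u'(-s)|\,ds.\tag{6}$$

Choose $t_0>0$ with $g^{t_0}$ ergodic, which excludes only countably many values. By [19], there is a measurable partition $\xi$ into bounded pieces of unstable manifolds with the following properties.

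- The $\sigma$-algebras $\mathcal F_t$ of the partitions $g^{-t}\xi$ satisfy $\mathcal F_t\subset\mathcal F_{t+t_0}$, and $\mathcal F_{\nu t_0}$ increases to the full $\sigma$-algebra as $\nu\to\infty$.
- The conditional measures on the pieces have no atoms, because the entropy is positive.
- For a finite measurable function $K$, we have $d(g^{-s}\omega,g^{-s}\omega')\le K(\omega)e^{-\chi's}$ whenever $\omega'\in\xi(\omega)$ and $s\ge0$.

By the second property there is a label $\ell:M\to\{1,\dots,m\}$ that is uniformly distributed and independent of $\mathcal F_0$.

**Lemma 3.** *Let $\Delta=t_0/q$ with $q\in\mathbb N$, and let $I_j\subset\{1,\dots,m\}$ be $\mathcal F_{j\Delta}$-measurable random sets. The average of $\mathbf 1\{\ell(g^{j\Delta}\omega)\in I_j\}-|I_j|/m$ over $0\le j<N$, or over $-N\le j<0$, tends to zero almost surely. The sets may depend on $N$.*

*Proof.* Put $e_i=\mathbf 1\{\ell=i\}-1/m$ and $e_i^\nu=\mathbb E[e_i\,|\,\mathcal F_{\nu t_0}]$. For $j$ in a fixed residue class modulo $\nu q$, the terms $\mathbf 1\{i\in I_j\}\,e_i^\nu(g^{j\Delta}\omega)$ are bounded martingale differences. Their averages tend to zero by Azuma's inequality and the Borel–Cantelli lemma. By Birkhoff's theorem, replacing $e_i^\nu$ by $e_i$ changes the averages asymptotically by at most $\|e_i-e_i^\nu\|_1$. Let $\nu\to\infty$ and sum over $i$. ∎

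We can now construct the signal. Fix $\gamma\in(|\lambda_*|,\gamma_0)$ and $\theta>0$ with $(1-7\theta)\gamma_0-7\theta\beta_0>\gamma$, and apply Lemma 2.

Choose compact sets $\Gamma_i\subset\{\ell=i\}$ on which $K$ is bounded by some $K_0$ and whose union $\Gamma$ has measure greater than $1-\theta$. Take a smooth partition of unity with $\psi_i=1$ near $\Gamma_i$, and put

$$Q(t,\omega)=\sum_i\psi_i(g^{-t}\omega)\,W_i(t),\qquad t\ge0.$$

For $t\ge L$ this function is periodic in $t$ and independent of $\omega$. It therefore has a global Lipschitz constant $C_1$ in each variable. The remaining choices are made in the following order.

1. Take $\Delta=t_0/q$ small. We require that $\psi_i(g^{-s}\omega)=1$ for $\omega\in\Gamma_i$ and $0\le s\le\Delta$, and that solutions in $D$ move by less than $\rho/2$ in time $\Delta$.

2. Take $R$ large and then $\sigma$ small. Suppose that $W_i$ brings $x(0)$ and $y(0)$ into $O_{2r}$ at time $L$. By Lemma 1,
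$$|x(R)-y(R)|\le C_2e^{-\gamma_0R}\,|x(0)-y(0)|,\tag{7}$$
with $C_2$ independent of $R$, and tangent vectors obey the same bound. After doubling $C_2$, this persists for inputs within $2C_1\sigma$ of $W_i$ in $L^1[0,R]$, if $\sigma$ is small. Indeed, the points then lie in the convex set $O_{3r}$ at time $L$, and the derivative of the subsequent transition depends continuously on the input. We require $(1-7\theta)(\gamma_0-R^{-1}\ln C_2)-7\theta\beta_0>\gamma$.

3. By the Rokhlin lemma for flows [20], there is a tower of disjoint orbit segments that has measure as close to one as we wish and whose height is a large multiple of $R$. Let $\varphi\in[0,R)$ be the height modulo $R$, and let $\varphi=0$ off the tower. Approximate $\varphi$ in $L^1$ by a smooth $\tilde\varphi:M\to[0,R]$. Let $\Sigma$ consist of the points at least $2R$ from both ends of the tower that satisfy
$$\varphi(\omega)<\Delta,\qquad \int_{-2R}^{2R}|\tilde\varphi-\varphi|(g^s\omega)\,ds\le\sigma .$$
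A tall tower and a close approximation give $\mu(\Sigma)\ge(1-\theta)\Delta/R$.

4. Take a large $S\in t_0\mathbb N$ such that $\mu(\Sigma\setminus g^{-S}\Gamma)\le\theta\mu(\Sigma)$ and $\mu(\Sigma\,\triangle\,\hat\Sigma)\le\theta\mu(\Sigma)$ for some $\hat\Sigma\in\mathcal F_S$. The first inequality holds for arbitrarily large $S$ by ergodicity, and the second holds for all large $S$.

The signal is

$$h(\omega)=Q\big(\tilde\varphi(\omega),\,g^S\omega\big).\tag{8}$$

It is a smooth function of the current drive state, and $|h|<\delta$.

Let $\omega\in\Sigma\cap g^{-S}\Gamma$, and let $\omega'$ lie in the same piece of $g^{-S}\xi$. For $s\ge0$,

$$|h(g^{-s}\omega)-h(g^{-s}\omega')|\le C_1K_0e^{-\chi's}\Big[\mathbf 1\{\tilde\varphi(g^{-s}\omega)<L\}+\mathrm{Lip}(\tilde\varphi)\,e^{-\chi'S}\Big].$$

For $\Delta\le s\le R-L-1$ we have $\varphi(g^{-s}\omega)\ge L+1$. On this interval the indicator therefore vanishes outside a set of length $\sigma$. By (6), a solution started at a fixed point and a fixed negative time satisfies

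$$|x(0,\omega)-x(0,\omega')|\le C_0C_1K_0\left[\Delta+\sigma+\frac{e^{-(\chi'-\beta')(R-L-1)}+\mathrm{Lip}(\tilde\varphi)\,e^{-\chi'S}}{\chi'-\beta'}\right].\tag{9}$$

The constants $C_0,C_1,K_0,L,\rho$ were fixed before $\Delta,R,\sigma,S$, and $\tilde\varphi$ was fixed before $S$. So we may also require the right side to be less than $\rho/2$.

Let $x(t)$ and $y(t)$ be two solutions with fixed starting points and times. Put $\omega_j=g^{j\Delta}\omega$ and $\hat x_j=\mathbb E[x(j\Delta)\,|\,\mathcal F_{j\Delta+S}]$, and define $\hat y_j$ likewise. Call $j$ *good* if

$$\omega_j\in\Sigma\cap\hat\Sigma\cap g^{-S}\Gamma\qquad\text{and}\qquad i:=\ell(g^S\omega_j)\notin I(\hat x_j)\cup I(\hat y_j).$$

For good $j$, consider the block of length $R$ beginning at $t_*=j\Delta-\varphi(\omega_j)$. By (9) and choice 1, $|x(t_*)-\hat x_j|\le\rho$ and $|y(t_*)-\hat y_j|\le\rho$. Also $Q(t,g^{S+t_*+t}\omega)=W_i(t)$, so the input on the block is within $C_1\sigma$ of $W_i$ in $L^1$. Hence (7) holds on this block. Distinct good indices give blocks with disjoint interiors.

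Apply Lemma 3, shifted by $S$, to the sets that equal $I(\hat x_j)\cup I(\hat y_j)$ when $\omega_j\in\hat\Sigma$ and are empty otherwise. Together with Birkhoff's theorem, it shows that good indices have lower frequency at least

$$(1-2\theta)\mu(\Sigma)-2\theta\mu(\hat\Sigma)\ge(1-7\theta)\Delta/R .$$

Good blocks thus fill at least a fraction $1-7\theta$ of the time, up to boundary terms. Elsewhere distances grow at rate at most $\beta_0$. By choice 2, the distance between the solutions shrinks by at least the factor $e^{-\gamma N\Delta}$ over $[0,N\Delta]$, almost surely for all large $N$. So do tangent vectors. The same holds over $[-N\Delta,0]$, where the starting times may depend on $N$.

Compare the solutions started from $x_0$ at the times $-N\Delta$ and $-(N+1)\Delta$. Their differences at time zero are summable, so their values converge almost surely to a limit $F(\omega)$. Comparing the starting times $-N\Delta$ and $t-N\Delta$ shows that, for each $t>0$, the solution through $F(\omega)$ almost surely equals $F(g^t\omega)$ at time $t$. By Fubini's theorem, a change of $F$ on a null set makes this true for all $t$ at once.

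The limit solution inherits (9), so the forward estimate applies to it and to any solution starting in $D$. This is global GS with rate $\gamma$.

Adding a $C^1$-small function to $h$ changes (9) and the inputs on good blocks arbitrarily little, so the conclusion persists. Polynomials are $C^1$-dense on a ball containing the support of $\mu$. This completes the proof of the theorem. ∎

Let us now examine the nondegeneracy condition.

**Proposition.** *(i) For affine forcing $B(x)u=u_0+u_1x$, with a vector $u_0$ and a matrix $u_1$, the coupling is nondegenerate for every $\tilde H$.*

*(ii) Let $B=\varepsilon A\ne0$. For a $C^\infty$-residual set of $H$, the coupling is nondegenerate whenever $A$ is invertible or $\Lambda$ contains no equilibrium. If $D$ contains no equilibrium, nondegeneracy is achieved by an arbitrarily small change of coordinates in the modified system.*

*Proof.* (i) The vectors $(u_0+u_1x,\,u_1)$ and $(u_0+u_1x,\,u_0+u_1y)$ already fill the two target spaces in (4). Short pulses therefore give surjectivity.

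(ii) We use a transversality argument of the kind introduced for generic controllability in [21]. Let $b\neq0$ be a column of $B$, and let $b_j=\mathrm{ad}_{\tilde H}^{\,j}b$ be its iterated Lie brackets with $\tilde H$. A covector annihilating a derivative in (4) annihilates the pullback of $b$ by $\Phi^t$ for all $t\in[0,1]$, and hence every $b_j$. It thus suffices that the vectors $(b_j(x),Db_j(x))$, and the vectors $(b_j(x),b_j(y))$, span their spaces.

First consider equilibria, and write $J=D\tilde H$. For invertible $A$ the variation of the trajectory is arbitrary. The first condition in (4) then fails exactly when there is a matrix function $V\not\equiv0$ with

$$\dot V=JV-VJ,\qquad \operatorname{tr}(V\,\partial_lJ)\equiv0\quad(l=1,\dots,n).\tag{10}$$

At an equilibrium, solvability of (10) is an algebraic condition on the 2-jet of $\tilde H$. It is nontrivial: for $\tilde H_i=\lambda_ix_i+|x|^2/2$ with distinct $\lambda_i$, the traces are $\sum_iV_{li}(0)e^{(\lambda_l-\lambda_i)t}$, which forces $V=0$.

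So for an open dense set of fields, the equilibria in $D$ are nondegenerate, admit no solution of (10), have pairwise disjoint spectra, and have independent vectors $b,Jb,\dots,J^{n-1}b$. Kalman's test then gives the second condition at pairs of equilibria.

Next conjugate $\tilde H$ by a diffeomorphism $\Theta$ near the identity. Equivalently, keep $\tilde H$ and replace $b$ by $(D\Theta)^{-1}b$. The jets of this nonvanishing field depend submersively on those of $\Theta$. Where $\tilde H\ne0$, flow-box coordinates give $b_j=\partial_1^jb$. The 1-jets of $b_0,b_2,\dots,b_{2N-2}$ are then independent jet coordinates, and they fail to span on a set of codimension $N+1-n-n^2$.

Likewise, $N$ vectors $(b_j(x),b_j(y))$ at two distinct regular points fail to span in codimension $N+1-2n$. If one point is an equilibrium, the first $n$ vectors span its component, and the remaining $N-n$ give the same codimension. For large $N$, the multijet transversality theorem shows that a generic $\Theta$ avoids all these sets.

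This proves density and the last assertion. The spanning conditions are open in $\tilde H$ on each set $|\tilde H(x)|\ge1/N$, $|x-y|\ge1/N$, so they hold on a residual set. ∎

We illustrate the criterion in three dimensions. Suppose that the modified system is monostable, that $\Lambda$ contains no equilibrium, and that the flow contracts volume exponentially on $\Lambda$. Then *$\lambda_*>0$ exactly when $\Lambda$ is a uniformly hyperbolic chaotic attractor.*

Indeed, if $\lambda_*>0$, volume contraction gives $k\le2$. For $k=2$ the line $E'$ is contracted. The vector $\tilde H$, which is bounded along orbits, then lies in $E$, and $E/\langle\tilde H\rangle$ is expanded. For $k=1$ the line $E$ is expanded, so $\tilde H$ lies in $E'$, and $E'/\langle\tilde H\rangle$ is contracted. Both cases give hyperbolicity. Conversely, on a hyperbolic chaotic attractor $E$ is the unstable line.

If $\Lambda$ contains a homoclinic tangency of a saddle cycle, no nontrivial dominated splitting exists, because its two bundles would intersect at the tangency. Then $k=3$, and the optimal CLE $\lambda_*$ is one third of the least time average of $\operatorname{div}\tilde H$ on $\Lambda$. The attainable synchronization rate therefore stays bounded away from zero as the signal vanishes.

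The first example is the Rössler response with $A$ equal to the identity. After $\varepsilon$ is absorbed into $a$ and $c$, the modified system is

$$\dot x=-\Omega y-z-\varepsilon x,\qquad \dot y=\Omega x+ay,\qquad \dot z=p+z(x-c),\tag{11}$$

with $\Omega\ne0$ and $p>0$. We show that the coupling is nondegenerate whenever $\Lambda$ contains no equilibrium, with no genericity assumption.

Condition (10) reads $V_{13}=V_{33}=0$, and by analyticity it extends along the whole orbit. Since $z$ has at most one zero, we may consider late times with $z\ne0$. Put $s=x-c$ and $v=V_{23}$. The equations for $V_{33},V_{13},V_{31}$ give $V_{31}=0$, $V_{11}=\Omega v$ and $V_{32}=zv$. Those for $V_{23},V_{32},V_{11}$ give

$$V_{21}=\dot v+(s-a)v,\qquad V_{12}=\dot v+(\dot z/z-s+a)v,\qquad V_{12}+V_{21}=-\dot v .$$

Hence $v=Cz^{-1/3}$. If $C=0$, the equation for $V_{12}$ gives $V_{22}=0$, so $V=0$. If $C\ne0$, the equations for $V_{21}$ and $V_{12}$ show that $V_{21}-V_{12}+(\varepsilon+a)v$ is constant. This means that

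$$\dot z=2p+(a-\varepsilon)z+C'z^{4/3}.$$

So $z$ is monotone and converges. By (11), $x$ and $y$ are then constant on the limit set. This gives an equilibrium in $\Lambda$, a contradiction.

Failure of the second condition in (4) would give a common nonzero solution $\zeta$ of the adjoint equations along two orbits. Subtracting these equations gives $\zeta_3(z-\bar z)=\zeta_3(x-\bar x)=0$. By analyticity, either the orbits coincide or $\zeta_3\equiv0$. In the latter case the adjoint equations give $\zeta_1\equiv0$ and then $\zeta_2\equiv0$.

Thus a monostable, volume-contracting modified Rössler system with no equilibrium in $\Lambda$ is synchronized by arbitrarily weak signals unless its attractor is uniformly hyperbolic and chaotic.

The second example shows that the condition proposed in [6] is not necessary for GS in (1). For a set of parameters of positive measure, orientation-preserving Hénon maps have a trapping disc in which almost every point is typical for one invariant measure with a positive exponent. The support of this measure is not uniformly hyperbolic [22].

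Suspend such a map to a flow in a solid torus of $\mathbb R^3$ and take this flow as the modified system. Every trapping region contains the support of the measure, so the system is monostable and $\lambda_*\le0$. A small change of coordinates makes the coupling nondegenerate for any given $A\ne0$, including coupling in a single variable. Almost every trajectory of the modified system is chaotic, and yet arbitrarily weak signals produce global exponential GS.

The last example is the classical Lorenz response. Its attractor is pseudohyperbolic, and remains so under a small additional dissipation [13,23]. Part (a) then gives a positive amplitude threshold that no drive and no choice of signal can remove. This agrees with the strong forcing found necessary for this system in [6].

In conclusion, weak signals can synchronize a nondegenerately coupled response exactly when the modified system is monostable and $\lambda_*\le0$, and $\lambda_*$ is the optimal CLE in the weak-signal limit. The stationary and periodic regimes of [6] are special cases. The signal in part (b) is adapted to both systems, and the relation $F$ is only asserted to be measurable. The theorem does not locate the threshold for a prescribed signal such as $h(\omega)=\omega$, and it leaves open whether the restriction $\chi>\beta$ can be dropped.

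---

[1] A. Pikovsky, M. Rosenblum, J. Kurths, *Synchronization* (Cambridge University Press, 2001).

[2] N. F. Rulkov, M. M. Sushchik, L. S. Tsimring, H. D. I. Abarbanel, Phys. Rev. E **51**, 980 (1995).

[3] K. Pyragas, Phys. Rev. E **54**, R4508 (1996).

[4] L. Kocarev, U. Parlitz, Phys. Rev. Lett. **76**, 1816 (1996).

[5] H. D. I. Abarbanel, N. F. Rulkov, M. M. Sushchik, Phys. Rev. E **53**, 4528 (1996).

[6] A. E. Hramov, A. A. Koronovskii, Phys. Rev. E **71**, 067201 (2005).

[7] J. Stark, Physica D **109**, 163 (1997); L. Grigoryeva, A. Hart, J.-P. Ortega, Phys. Rev. E **103**, 062204 (2021).

[8] A. J. Homburg, Ergodic Theory Dynam. Systems **32**, 2011 (2012).

[9] F. Flandoli, B. Gess, M. Scheutzow, Probab. Theory Relat. Fields **168**, 511 (2017).

[10] E. Ott, C. Grebogi, J. A. Yorke, Phys. Rev. Lett. **64**, 1196 (1990); Y.-C. Lai, C. Grebogi, Phys. Rev. E **47**, 2357 (1993).

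[11] Y. Braiman, I. Goldhirsch, Phys. Rev. Lett. **66**, 2545 (1991).

[12] D. V. Turaev, L. P. Shilnikov, Sb. Math. **189**, 291 (1998); Dokl. Math. **77**, 17 (2008).

[13] S. V. Gonchenko, A. O. Kazakov, D. Turaev, Nonlinearity **34**, 2018 (2021), arXiv:1809.07250.

[14] C. Bonatti, L. J. Díaz, E. R. Pujals, Ann. of Math. **158**, 355 (2003); J. Bochi, C. Bonatti, Proc. London Math. Soc. **105**, 1 (2012).

[15] J. Bochi, I. D. Morris, Proc. London Math. Soc. **110**, 477 (2015), arXiv:1309.0319. Their Theorem 3 is the analogue of formula (3) for sets of matrices.

[16] C. Conley, *Isolated Invariant Sets and the Morse Index* (AMS, 1978); M. Hurley, J. Dynam. Differential Equations **7**, 437 (1995); D. Richeson, J. Wiseman, Topology Appl. **156**, 251 (2008).

[17] J. F. Selgrade, Trans. Amer. Math. Soc. **203**, 359 (1975); F. Colonius, W. Kliemann, *The Dynamics of Control* (Birkhäuser, 2000), which also develops the realization of chains by controls.

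[18] J. Černý, Mat.-Fyz. Časopis **14**, 208 (1964).

[19] F. Ledrappier, J.-M. Strelcyn, Ergodic Theory Dynam. Systems **2**, 203 (1982); F. Ledrappier, L.-S. Young, Ann. of Math. **122**, 509 (1985).

[20] D. A. Lind, Adv. Math. **15**, 175 (1975).

[21] C. Lobry, Czechoslovak Math. J. **22**, 230 (1972).

[22] M. Benedicks, L. Carleson, Ann. of Math. **133**, 73 (1991); M. Benedicks, M. Viana, Invent. Math. **143**, 375 (2001); Q. Wang, L.-S. Young, Commun. Math. Phys. **218**, 1 (2001).

[23] W. Tucker, Found. Comput. Math. **2**, 53 (2002).
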